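\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\htop}{h_{\text{\rm top}}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}

\title[Density and distortion of $\ell_1$ isomorphism sets]{Positive
topological entropy and the density and distortion of $\ell_1$ isomorphism sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Li showed that an automorphism of a separable $C^*$-algebra has
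positive entropy on the quasi-state space exactly when some element has an
$\ell_1$ isomorphism set of positive density. We compute the optimal density
for every element as the Lebesgue measure of a spectral set. We also show that
positive entropy yields isomorphism constants arbitrarily close to $1$ and
infinite mean dimension, and, for asymptotically abelian systems, densities
arbitrarily close to $1$. For homeomorphisms we determine the best relation
between density and isomorphism constant that a given value of the entropy
guarantees.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GW} E. Glasner and B. Weiss used the local theory of Banach spaces to
prove that zero topological entropy passes from a homeomorphism to the induced
map on probability measures. Building on this and on \cite{EID}, D. Kerr and
H. Li proved that an automorphism $\alpha$ of a separable $C^*$-algebra $A$ has
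positive (equivalently, infinite) entropy on the quasi-state space if and only
if, for some $a\in A$ and some $I\subseteq\Z$ of positive density, the family
$\{\alpha^i(a):i\in I\}$ is equivalent to the standard basis of $\ell_1^I$
\cite[Theorem 2.2]{PTE}.

They later extended this to Banach spaces \cite{DEB} and to amenable groups,
and introduced the \emph{$\ell_1$ isomorphism density} $D(a)$, the supremum of
the densities of such sets $I$ \cite{Ind,MD}. Li and K. Liu have since described
the local entropy theory of the induced action on measures \cite{LL}, and
D. Burguet and R. Shi showed that in the commutative case positive entropy
forces this action to have infinite mean dimension \cite{BS}. The results of
\cite{PTE,DEB,Ind,MD} decide when $D(a)$ vanishes. Our aim is to find its value,
and to find how small the isomorphism constant can be made.

In Section~\ref{S-spec} we prove that
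$$ D(a)=\sup_\mu m(\sigma_\mu(\hat a)). $$
Here $\mu$ ranges over the invariant measures on the quasi-state space, $\hat a$
is evaluation at $a$, $m$ is normalized Lebesgue measure on the circle, and
$\sigma_\mu(\hat a)$ is the set where the part of $\hat a$ orthogonal to the
Pinsker factor has nonzero spectral density. The formula holds for every
isometric automorphism of a separable Banach space.

In Section~\ref{S-qs} we strengthen both sides of the theorem of Kerr and Li.
The isomorphism constant can be taken to be any $K>1$. Infinite entropy can be
replaced by infinite mean dimension, which extends \cite{BS} to
$C^*$-algebras. If $\alpha$ is asymptotically abelian then positive entropy
gives $D(a)=1$ for generic $a$. This last statement is false for general
$\alpha$, where $\sup_aD(a)$ can be positive and arbitrarily small.

In Section~\ref{S-trade} we optimize density and constant together. We define an
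explicit function $\Delta(h,K)$ and show that every homeomorphism of entropy $h$
admits $\ell_1$ isomorphism sets with constant $K$ and density arbitrarily close
to $\Delta(h,K)$. For totally uniquely ergodic systems no larger density is
possible. When $h\geq\log2$ the boundary between the possible and impossible
pairs of a density $d$ and a constant $K$ is the curve
$$ K=\frac{\pi d}{\sin\pi d}, $$
and for every $h>0$ it agrees with this curve for $d$ near $0$ and near $1$. We
do not determine the corresponding trade-off for noncommutative algebras.

\section{A spectral formula for the $\ell_1$ isomorphism density}\label{S-spec}

Scalars are complex, $\D$ is the closed unit disc, and intervals are taken in
$\Z$. For the standard results of ergodic theory that we use see \cite{Gl,Ro}.

\begin{definition}
Let $\alpha$ be an isometric automorphism of a Banach space $V$, let $x\in V$,
and let $\delta>0$. We call $I\subseteq\Z$ a \emph{$\delta$-set for $x$} if
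$\|\sum_{i\in I}c_i\alpha^i(x)\|\geq\delta\sum_{i\in I}|c_i|$ for all finitely
supported $c$. We put
$$ d(x,\delta)=\lim_{N\to\infty}\frac1N
\max\{|I|:I\subseteq[0,N)\text{ is a $\delta$-set for }x\}, $$
and $D(x)=\sup_{\delta>0}d(x,\delta)$ and $D(\alpha)=\sup_{x\in V}D(x)$.
\end{definition}

By subadditivity the limit exists and is an infimum. The $\delta$-sets form a
closed shift-invariant subset of $\{0,1\}^\Z$, so one of them has density
$d(x,\delta)$ and none has larger upper density (see the proof of Theorem 3.2 in
\cite{GW}). For a unit vector $x$, the $1/K$-sets are those on which the
canonical map from $\ell_1^I$ is a $K$-isomorphism in the sense of \cite{PTE}.

Let $T$ be a homeomorphism of a compact metric space $X$, acting on functions by
$Uf=f\circ T$. Let $\mu$ be an invariant Borel probability measure with Pinsker
$\sigma$-algebra $\Pi_\mu$, and put $f^\perp=f-\E(f\,|\,\Pi_\mu)$. The
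Rokhlin--Sinai theorem \cite{Ro} provides an increasing sequence of
$\sigma$-algebras $\mathcal F_n=T^{-n}\mathcal F_0$, $n\in\Z$, which generates
and has intersection $\Pi_\mu$. With
$W=L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-1})$ we can therefore write
$f^\perp=\sum_nU^nw_n$ with $w_n\in W$. The function $w_f(\zeta)=\sum_n\zeta^nw_n$
lies in $L^2(\T,W)$, and the spectral measure of $f^\perp$ is $\|w_f\|^2\,dm$.
We set
$$ \sigma_\mu(f)=\{\zeta\in\T:w_f(\zeta)\neq0\}, $$
which is defined up to a null set and does not depend on $\mathcal F_0$.

We will need two known facts.
\begin{enumerate}
\item[(A)] The empirical distribution of the singular values of the $N\times N$
Toeplitz matrix with symbol $\varphi\in L^1(\T)$ converges weakly to the
distribution of $|\varphi|$ \cite{TZ}.
\item[(B)] For every $\lambda>0$ there are $d_0,\delta_0>0$ with the following
property. If an absolutely convex subset of $\D^N$ contains $e^{\lambda N}$
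points that are $1/4$-separated in the sup norm, then its projection onto some
set $I$ of at least $d_0N$ coordinates contains $\delta_0\D^I$. This is a
consequence of Pajor's work \cite{Pa}; see \cite[Lemma 3.3]{DEB}.
\end{enumerate}

For $f\in C(X)$ with $\|f\|\leq1$, let $B_N\subseteq\D^N$ be the set of vectors
$(\int U^jf\,d\nu)_{0\leq j<N}$, where $\nu$ is a complex measure of norm at
most one. By the Hahn--Banach theorem, $I\subseteq[0,N)$ is a $\delta$-set for
$f$ if and only if the projection of $B_N$ onto $\C^I$ contains $\delta\D^I$. Let
$e(\eta)$ be the limit superior of $N^{-1}\log L_N$, where $L_N$ is the least
number of sets of sup norm diameter at most $\eta$ that cover $B_N$.

\begin{lemma}\label{L-cover}
We have $\limsup_{\eta\to0}e(\eta)/\log(1/\eta)\leq2D(f)$.
\end{lemma}

\begin{proof}
Let $\lambda>0$, take $d_0,\delta_0$ from (B), and choose $\delta\leq1$ with
$d(f,\delta)>D(f)-d_0$. Let $I$ be a largest $\delta$-set in $[0,N)$ and put
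$B^0=\{x\in B_N:x|_I=0\}$.

Fix $r\in(0,1]$ and suppose that $B^0\cap r\D^N$ contains $e^{\lambda N}$ points
that are $r/4$-separated. By (B) the projection of $B^0$ onto a set $I'$ with
$|I'|\geq d_0N$ contains $r\delta_0\D^{I'}$. Then $I'$ is disjoint from $I$.
Matching prescribed values first on $I$, and then on $I'$ by means of $B^0$, we
see that $I\cup I'$ is a $(\delta r\delta_0/3)$-set. By the choice of $\delta$
this happens for only finitely many $N$. So for large $N$ the set
$B^0\cap r\D^N$ is covered by $e^{\lambda N}$ sets of diameter at most $r/2$.

A subset of $B^0$ of diameter at most $2r$ lies in a translate of
$2(B^0\cap r\D^N)$, and is thus covered by $e^{\lambda N}$ sets of diameter at
most $r$. Let $\eta=2^{-j}$. By induction on $j$, for large $N$ we can cover
$B^0$ by $e^{\lambda jN}$ sets of diameter at most $2\eta$.

Now choose at most $(3/\delta\eta)^{2|I|}$ points of $B_N$ whose restrictions to
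$I$ form a $\delta\eta$-net in the projection of $B_N$. For $x\in B_N$ there are
a chosen point $x'$ and a $v\in\eta B_N$ with $(x-x'-v)|_I=0$, so that
$x-x'-v\in3B^0$. Hence $e(8\eta)\leq2D(f)\log(3/\delta\eta)+\lambda j$. Since
$\lambda$ was arbitrary the lemma follows.
\end{proof}

\begin{theorem}\label{T-spec}
Let $T$ be a homeomorphism of a compact metric space $X$ and let $f\in C(X)$.
Then
$$ D(f)=\sup_\mu m(\sigma_\mu(f)), $$
where $\mu$ ranges over the $T$-invariant Borel probability measures.
\end{theorem}

\begin{proof}
We may assume that $\|f\|\leq1$.

\emph{The inequality $\geq$.} Fix $\mu$ and put $s=m(\sigma_\mu(f))$. Choose real
functions $g_1,g_2,\ldots\in W$, bounded by $1$, with dense span in $W$. Let
$g=\sum_l2^{-l}t_lg_l$ with the $t_l$ independent and uniform in $[-1,1]$. By
Fubini's theorem we can fix the $t_l$ so that $\langle w_f(\zeta),g\rangle\neq0$
for almost every $\zeta\in\sigma_\mu(f)$. The matrix
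$M=(\int U^jf\cdot U^ig\,d\mu)_{0\leq j,i<N}$ is Toeplitz, with symbol
$\langle w_f,g\rangle$ up to reflection. Let $0<s'<s$. By (A) there is a
$\tau>0$ such that, for large $N$, the matrix $M$ has $r=\lceil s'N\rceil$
singular values that are at least $\tau$.

Since the $U^ig$ are martingale differences bounded by $1$, the Riesz product
$\prod_{0\leq i<N}(1+v_iU^ig)$ is a probability density for every
$v\in[-1,1]^N$. Thus
$$ F(v)=\Big(\int U^jf\prod_{0\leq i<N}(1+v_iU^ig)\,d\mu\Big)_{0\leq j<N} $$
lies in $B_N$. Write $F(v)=\sum_{S\subseteq[0,N)}F_S\prod_{i\in S}v_i$. The linear
part is $Mv$, and Parseval's identity on $\{\pm1\}^N$ gives
$\sum_S\|F_S\|_2^2\leq N$.

Fix $k\in\mathbb N$ and real numbers $a_0,\dots,a_k$ such that, for
$0\leq p\leq k$, the sum $\sum_la_ll^p$ is $1$ if $p=1$ and $0$ otherwise. We
write $C$ for constants depending only on $k$ and $\tau$. For $0<\rho\leq1/k$ we
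have
$$ G(v):=\sum_{l=0}^ka_lF(l\rho v)=\rho Mv+R(v), $$
where $R$ contains only terms with $|S|>k$. If $v$ is uniform in $[-1,1]^N$ the
monomials are orthogonal, so $\E\|R(v)\|_2^2\leq C\rho^{2k+2}N$. Let $v'$ be an
independent copy of $v$, and note that $G(v)+iG(v')\in CB_N$.

Suppose $B_N$ is covered by $L$ sets of diameter at most $\rho^{k+1}$. By
Markov's inequality, with probability at least $1/2$ the vector $\rho M(v+iv')$
lies in a fixed union of $L$ Euclidean balls of radius $C\rho^{k+1}\sqrt N$. Each
ball confines the projection of $v+iv'$ onto the span of the top $r$ right
singular vectors of $M$ to a ball of radius $C\rho^k\sqrt N$. The complementary
projection always has norm at most $\sqrt{2N}$. A ball of radius $\sqrt N$ in
$\C^n$ has volume $(\pi N)^n/n!\leq e^{\pi N}$, so each of these $L$ events has
probability at most $C^N\rho^{2kr}$. Therefore
$e(\rho^{k+1})\geq2s'k\log(1/\rho)-C$, and Lemma~\ref{L-cover} gives
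$D(f)\geq s'k/(k+1)$. Hence $D(f)\geq s$.

\emph{The inequality $\leq$.} Let $I$ be a $\delta$-set of density $d>0$. Let
$z\in\{-1,0,1\}^\Z$ have support $I\cap[-N,N]$. By the Hahn--Banach theorem and
polar decomposition there is a probability measure $\lambda_z$ on $X\times\D$
with $\int\theta f(T^jx)\,d\lambda_z(x,\theta)=\delta z_j$ for all $j$ in the
support of $z$. Average the product of $\lambda_z$ and the point mass at $z$ over
all such $z$, and then over the powers in $[-N,N]$ of
$T\times{\rm id}\times{\rm shift}$. A weak$^*$ limit point as $N\to\infty$ is an
invariant measure on $X\times\D\times\{-1,0,1\}^\Z$, whose coordinates we denote
by $(x,\theta,\xi)$. Let $\mathcal S$ be the $\sigma$-algebra generated by the
$|\xi_j|$. Then $\E|\xi_0|=d$, the nonzero $\xi_j$ are independent fair signs
given $\mathcal S$, and
\begin{equation}\label{E-interp}
\E(\theta\,U^jf\,\xi_i\,|\,\mathcal S)=\delta1_{i=j}
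\quad\text{on }\{\xi_i\xi_j\neq0\}.
\end{equation}

Let $\mu$ be the marginal on $X$ and put $s=m(\sigma_\mu(f))$. The invariant
$\sigma$-algebra $\mathcal Z$ generated by $\Pi_\mu$ and $\theta$ has zero
entropy. By the Pinsker formula,
$$ d\log2=h(\xi\,|\,\mathcal S)=h(\xi\,|\,\mathcal S\vee\mathcal Z)
\leq H(\xi_0\,|\,\mathcal S\vee\mathcal Z)\leq d\log2. $$
Equality forces $\E(\xi_0\,|\,\mathcal S\vee\mathcal Z)=0$. So \eqref{E-interp}
remains true with $f^\perp$ in place of $f$.

Define a random $N\times N$ matrix by
$M_{ij}=\E(\theta\,U^jf^\perp\,\xi_i\,|\,\mathcal S)$. Bessel's inequality,
applied conditionally on $\mathcal S$, gives
$$ \E\|Mc\|_2^2\leq\Big\|\sum_{0\leq j<N}c_jU^jf^\perp\Big\|_2^2
\qquad(c\in\C^N). $$
The right side is a Toeplitz form with symbol $\|w_f\|^2$. Given $\eta>0$, by (A)
there is a nonrandom subspace $V_N$ of dimension at least $(1-s)N-o(N)$ on which
this form is at most $\eta\|c\|_2^2$. So the squared Hilbert--Schmidt norm of
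$M|_{V_N}$ has expectation at most $\eta N$. On the other hand $Mc=\delta c$ for
$c$ supported in $J=\{j\in[0,N):\xi_j\neq0\}$, and $V_N\cap\C^J$ has dimension
at least $|J|-sN-o(N)$. Thus $\delta^2(d-s)\leq\eta$, and so $d\leq s$.
\end{proof}

\begin{remark}
The dimension count in the second part follows the pattern of Landau's density
theorem for interpolation sets \cite{La}. The device used in the first part to
isolate the linear term of a Riesz product is familiar from the theory of
$K$-convexity.
\end{remark}

\begin{corollary}\label{C-Banach}
Let $\alpha$ be an isometric automorphism of a separable Banach space $V$. Let
$X$ be a weak$^*$ closed invariant subset of the dual unit ball such that the
evaluation map $x\mapsto\hat x$ embeds $V$ isomorphically in $C(X)$. (For a
$C^*$-algebra one can take the quasi-state space.) Then
$D(x)=\sup_\mu m(\sigma_\mu(\hat x))$ for every $x\in V$, and
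$\{x:D(x)=D(\alpha)\}$ is a dense $G_\delta$ subset of $V$.
\end{corollary}

\begin{proof}
The formula is immediate from Theorem~\ref{T-spec}. The map
$x\mapsto w_{\hat x}$ is bounded and linear, so $m(\sigma_\mu(\hat x))$, and
hence $D(x)$, is lower semicontinuous in $x$. For $x,y\in V$ the subsets of
$\sigma_\mu(\hat y)$ on which $w_{\hat x}+tw_{\hat y}=0$ are disjoint for
distinct $t\in\mathbb R$. So for all but countably many $t$ we have, up to a
null set,
\begin{equation}\label{E-union}
\sigma_\mu(\hat x+t\hat y)=\sigma_\mu(\hat x)\cup\sigma_\mu(\hat y).
\end{equation}
Thus $\{x:D(x)>c\}$ is open and dense for every $c<D(\alpha)$, and Baire's
theorem applies.
\end{proof}

\section{A sharper characterization of positive entropy on the quasi-state
space}\label{S-qs}

For an automorphism $\alpha$ of a $C^*$-algebra $A$ we write $\tilde T_\alpha$
for the map $\varphi\mapsto\varphi\circ\alpha$ on the quasi-state space $Q(A)$.
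When $A$ is unital, $T_\alpha$ is its restriction to the state space. We call
$\alpha$ \emph{asymptotically abelian} if $\|[a,\alpha^n(b)]\|\to0$ for all
$a,b\in A$. The mean dimension $\mdim(T)$ of a homeomorphism is the supremum over
finite open covers $\mathcal U$ of $\lim_NN^{-1}\mathcal D_N$, where
$\mathcal D_N$ is the least order of an open refinement of
$\bigvee_{0\leq r<N}T^{-r}\mathcal U$. It vanishes when the entropy is finite
\cite{LW}.

We will use the following theorem of Dilworth and Patterson \cite{DP}.
\begin{enumerate}
\item[(C)] For every $\eps>0$ there are $c,\gamma>0$ with the following property.
Let $x_1,\dots,x_n$ lie in the unit ball of a Banach space, and suppose that the
average of $\|\sum z_ix_i\|$ over $z\in\T^n$ is at least $(1-\gamma)n$. Then
there is a set $J$ with $|J|\geq cn$ such that
$\|\sum_{i\in J}c_ix_i\|\geq(1-\eps)\sum_{i\in J}|c_i|$ for all scalars $c_i$.
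\end{enumerate}

\begin{theorem}\label{T-qs}
Let $A$ be a separable $C^*$-algebra and $\alpha$ an automorphism of $A$. Then
the following are equivalent:
\begin{enumerate}
\item $\htop(\tilde T_\alpha)>0$,
\item $D(\alpha)>0$,
\item for every $K>1$ there are an $a\in A$ and a set $I\subseteq\Z$ of positive
density such that the canonical map from $\ell_1^I$ onto the closed span of
$\{\alpha^i(a):i\in I\}$ is a $K$-isomorphism,
\item $\mdim(\tilde T_\alpha)=\infty$.
\end{enumerate}
If $A$ is unital these are also equivalent to
\begin{enumerate}
\item[(5)] $\mdim(T_\alpha)=\infty$,
\end{enumerate}
and if $\alpha$ is asymptotically abelian they are also equivalent to
\begin{enumerate}
\item[(6)] $D(a)=1$ for all $a$ in a dense $G_\delta$ subset of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is due to Kerr and Li, who also show that $D(a)>0$
can then be achieved with $a$ self-adjoint (\cite[Theorem 2.2]{PTE},
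\cite[Theorem 3.5]{DEB}). The implications (3)$\Rightarrow$(2),
(6)$\Rightarrow$(2) and (5)$\Rightarrow$(4)$\Rightarrow$(1) are clear.

(2)$\Rightarrow$(3). We adapt the blocking argument of James \cite{Ja}. Let
$\eps>0$ and take $c,\gamma$ from (C). Let $\theta$ be the supremum of all
$\delta$ such that $d(a,\delta)>0$ for some $a$ of norm one. Choose $a$ of norm
one and a $\delta$-set $I$ for $a$ of density $d>0$, with
$\delta>(1-\gamma)\theta$.

For each $n$ there is an $F\subseteq[0,n)$ with $|F|\geq dn/2$ such that
$I_F=\{k\in n\Z:(I-k)\cap[0,n)=F\}$ has positive upper density. For $z\in\T^F$
the set $I_F$ is a $\delta|F|$-set for $b=\sum_{i\in F}z_i\alpha^i(a)$. By the
definition of $\theta$ we have $\delta|F|\leq\theta\|b\|$, and so
$\|b\|\geq(1-\gamma)|F|$. By (C), $F$ contains a $(1-\eps)$-set for $a$ with at
least $cdn/2$ elements. Thus $d(a,1-\eps)>0$.

(2)$\Rightarrow$(4),(5). Take a self-adjoint $a$ of norm one with
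$d=d(a,\delta)>0$. Fix a large $n$ and put $M=\lfloor\delta^4n^2/1200\rfloor$.
Cut a largest $\delta$-set in $[0,N)$ into consecutive blocks of $n$ elements.
For large $N$, at least $dN/2n$ of the blocks have diameter at most $4n/d$. Call
these $F_1,\dots,F_k$, and put
$$ b_j(u)=\Big(\frac1n\sum_{i\in F_j}u_i\alpha^i(a)\Big)^4
\qquad(u\in\{\pm1\}^{F_j}). $$
Each $b_j(u)$ has the form $\alpha^r(b)$, where $r\in[0,N)$ and $b$ lies in a
finite set $\Omega$ that does not depend on $N$. Expanding the fourth power shows
that the average of $b_j(u)$ over $u$ has norm at most $3/n^2$.

Given sign vectors $u^1,\dots,u^k$, there is a self-adjoint functional $\omega$
of norm at most one with $\omega(\alpha^i(a))=\delta u^j_i$ for all $j$ and all
$i\in F_j$. By H\"older's inequality the state
$\psi_{u^1,\dots,u^k}=(\omega_++\omega_-)/\|\omega\|$ takes a value of at least
$\delta^4$ on each $b_j(u^j)$.

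Let $\Lambda=\{1,\dots,k\}\times\{1,\dots,M\}$. For $(j,l)\in\Lambda$ choose
$u^{j,l,0},u^{j,l,1}\in\{\pm1\}^{F_j}$ independently and uniformly, and put
$b_{j,l}=b_j(u^{j,l,1})$. For $\tau\in\{0,1\}^\Lambda$ let $\Phi_\tau$ be the
average of $\psi_{u^1,\dots,u^k}$ over all $(l_1,\dots,l_k)$, where
$u^j=u^{j,l_j,\tau(j,l_j)}$. If $\tau(j,l)=1$ then
$\Phi_\tau(b_{j,l})\geq\delta^4/M$. If $\tau(j,l)=0$ then $\Phi_\tau$ is
independent of $b_{j,l}$, so $\E\Phi_\tau(b_{j,l})\leq3/n^2$. In the latter case
call $(j,l)$ \emph{bad} for $\tau$ if $\Phi_\tau(b_{j,l})>\delta^4/2M$. This has
probability at most $1/200$.

We can therefore fix the sign vectors so that at least half of all $\tau$ have at
most $|\Lambda|/100$ bad pairs. There are at most $2^{0.081|\Lambda|}$ possible
sets of bad pairs of that size. So one such set $E$ is shared by a family of
$\tau$ having at least $2^{0.9|\Lambda|-1}$ distinct restrictions to
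$\Lambda\setminus E$. For large $N$, by the Sauer--Shelah lemma, this family
realizes every pattern on some $J\subseteq\Lambda\setminus E$ with
$|J|\geq|\Lambda|/4$.

Assign to each vertex of $[0,1]^J$ a state $\Phi_\tau$ realizing it, and extend
multi-affinely to the cube. On the two faces normal to the direction $(j,l)$, the
values at $b_{j,l}$ are at least $\delta^4/M$ and at most $\delta^4/2M$
respectively. Let $\mathcal U$ be a finite open cover of $Q(A)$ on whose members
every element of $\Omega$ oscillates by less than $\delta^4/2M$. Any refinement
of $\bigvee_{0\leq r<N}\tilde T_\alpha^{-r}\mathcal U$ pulls back to a cover of
the cube in which no set meets two opposite faces. By Lebesgue's covering lemma
its order is at least $|J|$. Hence the mean dimension is at least $dM/8n$, which
tends to infinity with $n$. Only states were used, so we obtain (5) as well.

(2)$\Rightarrow$(6). Constants do not affect the sets $\sigma_\mu$, so we may
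assume that $A$ is unital. By Corollary~\ref{C-Banach} there are an invariant
measure $\mu_0$ on the state space, a self-adjoint $a\in A$, and a real $g$ in the
corresponding space $W$ with $|g|\leq1$ and $\int\hat ag\,d\mu_0\neq0$. Sample a
state from $\mu_0$, and then conditionally independent signs $y_i$ with means
$U^ig$. Since the $U^ig$ are martingale differences, $y$ has the uniform
Bernoulli distribution $\nu$ on $Y=\{\pm1\}^\Z$. This gives a state $\lambda$ on
$A\otimes C(Y)$ that is invariant under $\beta=\alpha\otimes{\rm shift}$, has
marginal $\nu$, and satisfies $\lambda(a\otimes y_0)\neq0$.

The invariant states with marginal $\nu$ form a closed face, so we may take
$\lambda$ to be an extremal invariant state. As $\beta$ is asymptotically abelian,
the Ces\`aro averages in $l$ of $\lambda(x\beta^l(x'))$ then converge to
$\lambda(x)\lambda(x')$ for all $x,x'$ \cite[Section 4.3.2]{BR}. Disintegrating
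$\lambda$ over $Y$ gives an equivariant map from $Y$ to the state space. The image
$\mu$ of $\nu$ has trivial Pinsker algebra. Let $\sigma$ be the essential union
of the sets $\sigma_\mu(\hat b)$ for $b\in A$, and let
$\mathcal H\subseteq\ell_2$ be the closed subspace of sequences
$(\int_\sigma\zeta^j\psi\,dm)_j$ with $\psi\in L^2(\T)$.

Let $\chi$ be a nonconstant product of coordinates of $Y$, so that its translates
are orthonormal with mean zero. For $b\in A$ the sequence
$\lambda(\alpha^j(b)\otimes\chi)=\langle U^j\hat b^\perp,\chi\rangle$ lies in
$\mathcal H$ and has norm at most $\|b\|$. Apply this to
$b=a\alpha^{l_2}(a)\cdots\alpha^{l_p}(a)$ and $\chi=y_0y_{l_2}\cdots y_{l_p}$, and
take Ces\`aro limits in $l_p,\dots,l_2$ in turn. We find that
$(t_j^p)_j\in\mathcal H$, where $t_j=\lambda(\alpha^j(a)\otimes y_0)$ is real and
$t_0\neq0$. As $p\to\infty$ through even values, $(t_j/\max_i|t_i|)^p$ converges in
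$\ell_2$ to the indicator of a nonempty finite set. So a nonzero trigonometric
polynomial vanishes almost everywhere off $\sigma$, whence $m(\sigma)=1$. By
\eqref{E-union} and Corollary~\ref{C-Banach} we get $D(\alpha)=1$, and (6) follows.
\end{proof}

\begin{remark}\label{R-inner}
(i) Condition (6) can fail for general $\alpha$. Let $T:X\to X$ have infinite
entropy. Represent $C(X)$ faithfully on a Hilbert space so that $T$ is implemented
by a unitary $e^{ib}$, where $b=b^*$ and $\|b\|\leq\pi$. Let $A$ be generated by
$C(X)$ and $b$, and let $\alpha={\rm Ad}\,e^{ib/n}$. Then $\alpha^n$ extends
$f\mapsto f\circ T$, so $D(\alpha)>0$. The spectrum of $\alpha$ lies in the arc
$\{e^{is}:|s|\leq2\pi/n\}$. Hence $\psi(\alpha)=0$ for every smooth function
$\psi$ vanishing near this arc, and so the arc contains every
$\sigma_\mu(\hat a)$. Corollary~\ref{C-Banach} gives $D(\alpha)\leq2/n$.

(ii) By Corollary~\ref{C-curve} below, one cannot take $K=1$ in (3), and the
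density $1$ in (6) need not be attained, even when $A$ is commutative.
\end{remark}

\section{An entropic formula for the optimal density at a given
distortion}\label{S-trade}

For a homeomorphism $T$ of a compact metric space $X$ and $K>1$ we put
$$ D_K(T)=\sup\{d(f,1/K):f\in C(X),\ \|f\|\leq1\}. $$
Let $H(s)=-s\log s-(1-s)\log(1-s)$. For measurable $p:\T\to[0,1]$ put
$$ \mathcal I(p)=H\Big(\int p\,dm\Big)-\int H(p)\,dm. $$
This is the mutual information between a uniform $\zeta\in\T$ and a bit which
equals $1$ with probability $p(\zeta)$. It is convex and $L^1$-continuous in $p$,
and hence weak$^*$ lower semicontinuous. For $h\in[0,\infty]$ we define
$$ \Delta(h,K)=\sup\Big\{\int p\,dm\ :\
\int p(\zeta)\Big(\re\zeta-\frac1K\Big)dm(\zeta)\geq0,\ \ \mathcal I(p)\leq h\Big\}. $$

Write $\T_q$ for the group of $q$th roots of unity. Our first lemma uses the
compression technique of Alon \cite{Al}. For related applications to $\ell_1^n$
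see \cite{ST,DP}.

\begin{lemma}\label{L-comp}
For every $C\subseteq\T_q^n$ there is a $C^*\subseteq\T_q^n$ with $|C^*|=|C|$ and
the following property. For every $z\in\T^n$ there is an injection
$\iota:C^*\to C$ such that $\re(z_i\iota(w)_i)\geq\re w_i-\pi/q$ for all
$w\in C^*$ and all $i$.
\end{lemma}

\begin{proof}
List $\T_q$ as $r_1,\dots,r_q$ in order of increasing real part. To compress a set
in direction $i$, replace each fibre in that direction by $\{r_1,\dots,r_k\}$,
where $k$ is the cardinality of the fibre. Let $C^*$ be the result of compressing
$C$ once in each direction.

Given $z$, undo the compression in direction $i$ by sending $r_j$ to the element
$v$ of the original fibre with the $j$th smallest value of $\re(z_iv)$. This value
is at least the $j$th smallest value on all of $\T_q$. The latter is at least
$\re r_j-\pi/q$, because a rotation by at most $\pi/q$ carries $z_i\T_q$ to
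$\T_q$. Each of these injections changes one coordinate only, and we let $\iota$
be their composition.
\end{proof}

Small entropy forces us to work inside an exponentially sparse subset of
$\T_q^n$. The next lemma transfers Lemma~\ref{L-comp} to a random such subset,
using the container idea of Kleitman and Winston \cite{KW}.

Fix $p:\T_q\to(0,1)$. Let $P$ be the law of a pair $(J,w)\in\{0,1\}\times\T_q$ in
which $w$ is uniform and $P(J=1\,|\,w)=p(w)$. Put $d=P(J=1)$ and
$t=\E(\re w\,|\,J=1)$, and let $\Psi$ be the mutual information of $J$ and $w$. We
also write $P$ for powers of this law, and identify $J\in\{0,1\}^n$ with a subset
of $[0,n)$.

\begin{lemma}\label{L-code}
Let $\pi/q\leq\eps<1$ and $\gamma>0$. There is a $\kappa>0$ such that for all
large $n$ there are a set $\Gamma$ of cardinality
$\lfloor e^{(\Psi+4\gamma)n}\rfloor$, a map $g:\Gamma\to\T_q^n$, and sets
$S(c)\subseteq[0,n)$ for $c\in\C^n$ with the following property. For every
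$B\subseteq\Gamma$ of density $\beta\geq e^{-\kappa n}$ there is a set
$\mathcal P(B)$ of pairs $(J,w)$ with $P(\mathcal P(B))\geq\beta/5$ such that,
whenever $(J,w)\in\mathcal P(B)$ and $c$ is supported in $J$,
$$ \max_{y\in B}\re\sum_ic_ig(y)_i\geq
L(c,w):=\sum_{i\in S(c)}|c_i|\re w_i+t\sum_{i\notin S(c)}|c_i|-4\eps\|c\|_1. $$
\end{lemma}

\begin{proof}
Let $p_0$ be the least value of $P(w\,|\,J)$ for a single coordinate, and let
$\ell=\lceil1/\eps\rceil$. Choose $1/2>\eps_0>\dots>\eps_\ell>0$ and then
$\kappa\in(0,\gamma)$ so that
$$ H(\eps_0)+\eps_0\log(1/p_0)+2\kappa<\gamma,\qquad
H(\eps_j)+2\kappa<\eps^2\eps_{j-1}/2\quad(1\leq j\leq\ell). $$
By Chernoff's bound we may also assume that the event
\begin{equation}\label{E-typ}
P(w\,|\,J)\leq e^{(\Psi+\gamma)n}q^{-n}
\end{equation}
fails with probability at most $e^{-2\kappa n}$. Put $s_j=\lfloor\eps_jn\rfloor$.
Given $c$, rank the coordinates by decreasing $|c_i|$. For some $1\leq j\leq\ell$
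the ranks in $(s_j,s_{j-1}]$ carry at most $\eps\|c\|_1$ of the norm. Let $S(c)$
consist of the first $s_j$ coordinates.

Let $u$ be the uniform measure on $\T_q^n$ and put $\eta=e^{-(\Psi+2\gamma)n}$.
Real half-spaces of $\C^n$ cut out $e^{O(n^2)}$ subsets of $\T_q^n$. So at most
$e^{O(n^2)/\eta}$ sets $C$ can be obtained from $\T_q^n$ by removing at most
$1/\eta$ half-spaces. For a given $C$ and a uniformly random $g$, the inequality
\begin{equation}\label{E-sample}
|g^{-1}(C)|/|\Gamma|\leq2u(C)+e^{-\kappa n}/2
\end{equation}
fails with probability at most $2^{-|\Gamma|e^{-\kappa n}/2}$, by Chernoff's
bound. As $\kappa<\gamma$, we can fix $g$ so that \eqref{E-sample} holds for all
of these $C$.

Now let $B$ be given. Starting from $\T_q^n$, and for as long as possible, remove
a half-space that misses $g(B)$ and meets the remaining set in measure at least
$\eta$. The final set $C$ contains $g(B)$, so $u(C)\geq\beta/4$ by
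\eqref{E-sample}. Moreover every half-space that meets $C$ in measure at least
$\eta$ meets $g(B)$.

Let $\mathcal E$ be the set of pairs $(J,w)$ with $w\in C^*$ that satisfy
\eqref{E-typ}. Put $\theta_j=e^{-(H(\eps_j)+2\kappa)n}$. Let $\mathcal P(B)$
consist of the $(J,w)\in\mathcal E$ for which
$P(\mathcal E\,|\,J,w|_S)\geq\theta_j$ whenever $1\leq j\leq\ell$ and $|S|=s_j$.
Each such $S$ excludes measure at most $\theta_j$. Hence for large $n$
$$ P(\mathcal P(B))\geq\beta/4-(\ell+1)e^{-2\kappa n}\geq\beta/5. $$

Let $(J,w)\in\mathcal P(B)$, let $c\neq0$ be supported in $J$, and write $S=S(c)$,
with $|S|=s_j$. Let $R$ be the set of coordinates of rank greater than $s_{j-1}$,
so that $\sum_{i\in R}|c_i|^2\leq\|c\|_1^2/s_{j-1}$. Sample $w'$ from $P$
conditionally on $J$ and on $w'|_S=w|_S$. By Hoeffding's inequality,
$$ \sum_{i\in R}|c_i|\re w'_i\geq t\sum_{i\in R}|c_i|-\eps\|c\|_1 $$
except with probability $\exp(-\eps^2s_{j-1}/2)\leq\theta_j/2$. Let $Y$ be the set
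of $w'$ that agree with $w$ on $S$, satisfy this inequality, and have
$(J,w')\in\mathcal E$. Then
$P(Y\,|\,J)\geq p_0^{s_j}\theta_j/2\geq e^{-\gamma n}$, so $u(Y)\geq\eta$ by
\eqref{E-typ}. Every $w'\in Y$ lies in $C^*$ and satisfies
$\sum_i|c_i|\re w'_i\geq L(c,w)+\eps\|c\|_1$. Apply Lemma~\ref{L-comp} with $z_i$
the phase of $c_i$. It shows that the half-space
$\{v:\re\sum_ic_iv_i\geq L(c,w)\}$ meets $C$ in measure at least $\eta$, and so
this half-space meets $g(B)$.
\end{proof}

\begin{theorem}\label{T-trade}
Let $T$ be a homeomorphism of a compact metric space $X$ and let $K>1$. Then
$$ D_K(T)\geq\Delta(\htop(T),K), $$
with equality if $T^n$ is uniquely ergodic for every $n\geq1$.
\end{theorem}

\begin{proof}
Write $h=\htop(T)$.

\emph{The inequality.} Since $\Delta(0,K)=0$ we may assume that $h>0$. Let
$p\neq0$ be admissible in the definition of $\Delta(h,K)$. Multiply $p$ by
$(1-\eps')(1-\eps''(1-\re\zeta))$ with $0<\eps''\ll\eps'\ll1$. This changes
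$\int p\,dm$ as little as we wish and makes both constraints strict. We may then
take $p$ to be continuous with values in $(0,1)$. For its restriction to $\T_q$,
the numbers $d$, $t$ and $\Psi$ converge as $q\to\infty$ to $\int p\,dm$, to a
number greater than $1/K$, and to $\mathcal I(p)<h$. It therefore suffices to
prove the following claim: if $\Psi<h$ and $\pi/q\leq\eps<\min(1/4,t/7)$, then
some $f\in C(X)$ with $\|f\|\leq1$ satisfies
$d(f,t-7\eps)\geq(1-2\eps)(d-5\eps)$.

By the variational principle there are an ergodic measure $\mu$ and a $\gamma>0$
with $h_\mu(T)>\Psi+4\gamma$. Apply Lemma~\ref{L-code} with $n$ large. Let $E$ be
the base of a Rokhlin tower of height $n$ with $\mu(E)\geq(1-\eps)/n$. By
Abramov's formula the first return map to $E$ has entropy greater than
$\log|\Gamma|$. So by Sinai's factor theorem there is a map $y:E\to\Gamma$ whose
values at successive returns are independent and uniform. By Lusin's theorem there
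are an $f\in C(X)$ with $\|f\|\leq1$ and an $E'\subseteq E$ with
$\mu(E')<\eps\mu(E)$ such that
$$ f(T^ix)=g(y(x))_i\qquad(x\in E\setminus E',\ 0\leq i<n). $$

Let $0=r_1<r_2<\cdots$ be the times at which a point of $E$ visits $E$. For large
$N$, the ergodic theorem shows that on at least half of $E$ we have
$r_{N+1}\leq nN/(1-2\eps)$ and at most $2\eps N$ of the first $N$ visits lie in
$E'$. There are at most $2^N\binom{2nN}{N}\leq(4en)^N$ possibilities for
$r_1,\dots,r_N$ together with the set of visits to $E'$. Fix a most likely one.
The words $(y(T^{r_k}x))_{k=1}^N$ of the points $x$ realizing it form a set
$\mathcal W\subseteq\Gamma^N$ of density at least $\frac12(4en)^{-N}$.

Call a triple $\omega=(J,w,b)$ with $b\in\{0,1\}$ a \emph{profile}. Extend $P$ to
profiles by making $b$ independent of $(J,w)$ with $P(b=1)=e^{-\kappa n}$. For
$B\subseteq\Gamma$ of density $\beta$, let $\mathcal P'(B)$ be
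$\mathcal P(B)\times\{0\}$ if $\beta\geq e^{-\kappa n}$, the event $\{b=1\}$ if
$0<\beta<e^{-\kappa n}$, and empty if $\beta=0$. In all cases
$P(\mathcal P'(B))\geq\beta/6$. For $(J,w,b)\in\mathcal P'(B)$, the conclusion of
Lemma~\ref{L-code} holds with $L(c,w)-2b\|c\|_1$ on the right side.

Starting from $\mathcal W$, for $k=N,N-1,\dots,1$ in turn replace every fibre
$B\subseteq\Gamma$ in direction $k$ by $\mathcal P'(B)$. By Fubini's theorem we
end with a set $\mathcal G$ of $N$-tuples of profiles with
$P(\mathcal G)\geq\frac12(24en)^{-N}$. Let $(J_k,w_k,b_k)_k\in\mathcal G$ and let
$c_k\in\C^n$ be supported in $J_k$ for each $k$. Undoing the replacements for
$k=1,\dots,N$ in turn produces a word $(y_k)_k\in\mathcal W$ with
\begin{equation}\label{E-word}
\re\sum_ic_{k,i}\,g(y_k)_i\geq L(c_k,w_k)-2b_k\|c_k\|_1\qquad(1\leq k\leq N).
\end{equation}

The event $\sum_k|J_k|<(d-\eps)nN$ has probability at most $e^{-2\eps^2nN}$. So
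for large $n$ and $N$ we can fix $\mathbf J=(J_k)_k$ outside this event with
$P(\mathcal G\,|\,\mathbf J)\geq(100n)^{-N}$. The measure
$\nu=P(\,\cdot\,|\,\mathbf J,\mathcal G)$ has relative entropy at most
$N\log(100n)$ with respect to the product measure $P(\,\cdot\,|\,\mathbf J)$. The
same bound therefore holds for the sum of the relative entropies of the marginals
of all the $b_k$ and $w_{k,i}$. An index $k$ with $\nu(b_k=1)>\eps$ contributes at
least $\eps\kappa n-\log2$ to this sum. By Pinsker's inequality, a pair $(k,i)$
with $i\in J_k$ and $\E_\nu\re w_{k,i}<t-\eps$ contributes at least $\eps^2/2$. If
$n$ was chosen large enough, there are thus at most $\eps N$ such indices and at
most $\eps nN$ such pairs. Discard them, and discard the indices of the visits to
$E'$. We are left with sets $J'_k\subseteq J_k$ such that
$\sum_k|J'_k|\geq(d-5\eps)nN$.

If each $c_k$ is supported in $J'_k$, then the right side of \eqref{E-word} has
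$\nu$-expectation at least $(t-7\eps)\|c_k\|_1$. So for some word in $\mathcal W$
the left sides add up to at least $(t-7\eps)\sum_k\|c_k\|_1$. Evaluating
$\sum_{k,i}c_{k,i}U^{r_k+i}f$ at a point with this word, we see that
$\bigcup_k(r_k+J'_k)$ is a $(t-7\eps)$-set for $f$. It lies in an interval of
length at most $nN/(1-2\eps)$, and letting $N\to\infty$ proves the claim.

\emph{The case of equality.} Let $\|f\|\leq1$ and let $I$ be a $1/K$-set for $f$
of density $d$. Choose $N_k\to\infty$ so that the averages over $[-N_k,N_k]$ of the
point masses at the shifts of $1_I$ converge to a measure $\nu$ on $\{0,1\}^\Z$.
Fix $n$ and $q$, and let $z\in\T_q^\Z$ have period $q^n$ and contain each word of
length $n$ once per period (a de Bruijn sequence). There are $x_k\in X$ and
$\theta_k\in\T$ with
$$ \re\Big(\theta_k\sum_{i\in I,\,|i|\leq N_k}z_if(T^ix_k)\Big)
\geq\frac{|I\cap[-N_k,N_k]|}{K}. $$
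Pass to a subsequence along which $\theta_k\to\theta$ and the empirical measures
of $(x_k,1_I,z)$ converge. We obtain a stationary random triple $(x,J,Z)$ in which
$J$ has law $\nu$, $Z$ is a uniformly random shift of $z$, and
$\re(\theta\,\E(J_0Z_0f(x)))\geq d/K$. Since $T^{q^n}$ is uniquely ergodic, $x$
and $Z$ are independent.

The pair $(x,Z)$ has entropy at most $h$, so the entropy $h_\nu$ of $J$ satisfies
$h_\nu\leq h+n^{-1}H(J_{[0,n)}\,|\,x,Z)$. Hence the mutual information between
$J_{[0,n)}$ and $(x,Z)$ is at most $nh+o(n)$, where the error
$H(J_{[0,n)})-nh_\nu$ depends only on $\nu$.

Using independent auxiliary randomness, choose $F_i\in\T$ with conditional mean
$f(T^ix)$, and choose $u_i$ uniformly in the arc $\{e^{is}:|s|\leq\pi/q\}$. The
variables $\zeta_i=\theta u_iZ_iF_i$ for $0\leq i<n$ are independent and uniform
on $\T$, and they are conditionally independent of $J$ given $(x,Z)$. It follows
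that the mutual informations of the pairs $(J_i,\zeta_i)$ add up to at most
$nh+o(n)$. So for some $i$ the function $p(\zeta)=\E(J_i\,|\,\zeta_i=\zeta)$
satisfies
$$ \int p\,dm=d,\qquad\int p(\zeta)\re\zeta\,dm\geq\frac dK-\frac\pi q,\qquad
\mathcal I(p)\leq h+o(1). $$
A weak$^*$ limit point of these functions as $n,q\to\infty$ shows that
$d\leq\Delta(h,K)$.
\end{proof}

\begin{remark}
(i) For every $h\in(0,\infty]$, a uniquely ergodic model of the Bernoulli shift of
entropy $h$, which exists by the Jewett--Krieger theorem, has all of its powers
uniquely ergodic. So $\Delta(h,K)$ is the minimum of $D_K$ over all systems of
entropy $h$.

(ii) Being a $\delta$-set is preserved under passing from a subalgebra to the
algebra and under lifting from a quotient. The lower bound in
Theorem~\ref{T-trade} therefore applies to any $C^*$-dynamical system having
$C(X)$ as an invariant subalgebra or an equivariant quotient.
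\end{remark}

Among the functions $p$ with $\int p\,dm=d$, the indicator of the arc of measure
$d$ centred at $1$ maximizes $\int p\re\zeta\,dm$. The maximum is
$\pi^{-1}\sin\pi d$, and for this function $\mathcal I(p)=H(d)\leq\log2$. We thus
obtain the following corollary.

\begin{corollary}\label{C-curve}
Let $0<d<1$ satisfy $H(d)<\htop(T)$. For every $K>\pi d/\sin\pi d$ there is an
$f\in C(X)$ with an $\ell_1$ isomorphism set of density greater than $d$ and
isomorphism constant at most $K$. If all powers of $T$ are uniquely ergodic then,
whatever the entropy, every $\ell_1$ isomorphism set of density $d\in(0,1)$ has
constant at least $\pi d/\sin\pi d$, and none has density $1$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon. On the density of sets of vectors. {\it Discrete Math.}
{\bf 46} (1983), 199--202.

\bibitem{BR} O. Bratteli and D. W. Robinson. {\it Operator Algebras and Quantum
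Statistical Mechanics 1}. Second edition, Springer, 1987.

\bibitem{BS} D. Burguet and R. Shi. Topological mean dimension of induced systems.
arXiv:2206.10508.

\bibitem{DP} S. J. Dilworth and J. P. Patterson. An extension of Elton's
$\ell_1^n$ theorem to complex Banach spaces. {\it Proc. Amer. Math. Soc.}
{\bf 131} (2003), 1489--1500.

\bibitem{Gl} E. Glasner. {\it Ergodic Theory via Joinings}. American Mathematical
Society, 2003.

\bibitem{GW} E. Glasner and B. Weiss. Quasi-factors of zero-entropy systems.
{\it J. Amer. Math. Soc.} {\bf 8} (1995), 665--686.

\bibitem{Ja} R. C. James. Uniformly non-square Banach spaces. {\it Ann. of Math.}
{\bf 80} (1964), 542--550.

\bibitem{EID} D. Kerr. Entropy and induced dynamics on state spaces.
{\it Geom. Funct. Anal.} {\bf 14} (2004), 575--594.

\bibitem{PTE} D. Kerr and H. Li. Positive topological entropy and $\ell_1$.
arXiv:math/0303161.

\bibitem{DEB} D. Kerr and H. Li. Dynamical entropy in Banach spaces.
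{\it Invent. Math.} {\bf 162} (2005), 649--686.

\bibitem{Ind} D. Kerr and H. Li. Independence in topological and $C^*$-dynamics.
{\it Math. Ann.} {\bf 338} (2007), 869--926.

\bibitem{MD} D. Kerr and H. Li. Combinatorial independence in measurable dynamics.
{\it J. Funct. Anal.} {\bf 256} (2009), 1341--1386.

\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without
$4$-cycles. {\it Discrete Math.} {\bf 41} (1982), 167--172.

\bibitem{La} H. J. Landau. Necessary density conditions for sampling and
interpolation of certain entire functions. {\it Acta Math.} {\bf 117} (1967),
37--52.

\bibitem{LL} H. Li and K. Liu. Local entropy theory, combinatorics, and local
theory of Banach spaces. arXiv:2507.03338.

\bibitem{LW} E. Lindenstrauss and B. Weiss. Mean topological dimension.
{\it Israel J. Math.} {\bf 115} (2000), 1--24.

\bibitem{Pa} A. Pajor. {\it Sous-espaces $\ell_1^n$ des espaces de Banach}.
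Travaux en Cours 16, Hermann, 1985.

\bibitem{Ro} V. A. Rokhlin. Lectures on the entropy theory of measure-preserving
transformations. {\it Russian Math. Surveys} {\bf 22} (1967), no.~5, 1--52.

\bibitem{ST} S. J. Szarek and M. Talagrand. An ``isomorphic'' version of the
Sauer--Shelah lemma and the Banach--Mazur distance to the cube. In:
{\it Geometric Aspects of Functional Analysis (1987--88)}, Lecture Notes in Math.
1376, Springer, 1989, 105--112.

\bibitem{TZ} E. E. Tyrtyshnikov and N. L. Zamarashkin. Spectra of multilevel
Toeplitz matrices: advanced theory via simple matrix relationships.
{\it Linear Algebra Appl.} {\bf 270} (1998), 15--27.

\end{thebibliography}

\end{document}
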